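\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newenvironment{pf}{\noindent{\bf Proof}:\,}{\hfill$\Box$\medskip}

\begin{document}
\title{The number of spectral gaps in which regular approximations to a singular Sturm-Liouville problem can be exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fourth order Sturm-Liouville problem with a lim-3 endpoint can always be truncated so that the approximation is spectrally exact in two prescribed gaps of the essential spectrum at once. The number two is best possible, and for a lim-2 endpoint the best possible number is one. In particular, exactness on the whole real line may be unattainable. We prove the corresponding results for every even order and every endpoint type.
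\end{abstract}

\section{Introduction}

In 1993, Bailey, Everitt, Weidmann and Zettl \cite{BEWZ} analysed the approximation of singular second order Sturm-Liouville problems by regular problems on truncated intervals. Every spectral point of the singular problem is a limit of approximate eigenvalues, but there may also be spurious limits. Brown, Greenberg and Marletta \cite{BGM} carried the analysis over to fourth order, where the new lim-3 case appears. Their main result \cite[Section 7, Theorem 2]{BGM} concerns a lim-3 operator which is bounded below. If its $k$th eigenvalue is strictly less than the $k$th Friedrichs eigenvalue, and both lie below the essential spectrum, then suitable truncations approximate the eigenvalues up to the $k$th with the correct indices.

Gaps in the essential spectrum were treated by Stolz and Weidmann, first for Sturm-Liouville and Dirac operators \cite{SW1} and then for general singular ordinary differential operators \cite{SW2}. Given \emph{one} gap, they construct truncations whose eigenvalues accumulate in that gap at the true eigenvalues and nowhere else. Teschl \cite{T} enlarged the class of admissible boundary conditions in the second order case; see also \cite{TWXZ} for the underlying convergence theory. As far as we know, the one-gap theorem is the strongest general result on self-adjoint truncation. The known negative results, such as \cite[Section 6]{BGM}, or \cite{LS} for projection methods, show that \emph{badly} chosen approximations have spurious eigenvalues. They leave open whether a well chosen sequence of truncations can be exact in every gap. (Dissipative barriers \cite{CM} address the difficulty by giving up self-adjointness.)

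This paper determines how many gaps can be treated simultaneously. For an equation of order $2n$ with a regular endpoint and a lim-$d$ endpoint, the answer is
\[
 \mbox{two if } d=2n-1, \qquad\qquad \mbox{one if } n\le d\le 2n-2 .
\]
In the remaining case $d=2n$ the spectrum is discrete. The first case includes the fourth order lim-3 problem and the second order limit-point problem. The two-gap result (Theorem \ref{thm:two}) needs neither semiboundedness nor any inequality between eigenvalues, and both endpoints may be singular. The examples which show that these numbers are sharp (Theorem \ref{thm:ex}) have smooth coefficients and are bounded below. They produce a spurious eigenvalue for \emph{every} sufficiently distant truncation point and \emph{every} self-adjoint boundary condition there.

For the positive result we use the boundary conditions of Stolz and Weidmann. What is new is the choice of truncation points, which was suggested by the renormalized oscillation theory of Gesztesy, Simon and Teschl \cite{GST} (see \cite{GZ} for systems). For the examples we embed explicit periodic difference equations in a scalar differential equation.

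\section{ODE theory for the problem of order $2n$}

Let $n\ge1$ and
\begin{equation}\label{eq:l}
 \ell y=\frac1w\sum_{k=0}^n(-1)^k\bigl(p_ky^{(k)}\bigr)^{(k)},\qquad a<x<b .
\end{equation}
The functions $1/p_n,p_0,\dots,p_{n-1},w$ are real and locally integrable, and $p_n,w>0$ almost everywhere. We work in $L^2(a,b;w)$. In terms of the usual quasi-derivatives put
$u_y=(y^{[0]},\dots,y^{[n-1]})^T$ and $v_y=(y^{[2n-1]},\dots,y^{[n]})^T$. The {\bf Lagrangian form} is
$[f,g]=u_f^T\overline{v_g}-v_f^T\overline{u_g}$, and it satisfies
\begin{equation}\label{eq:green}
 [f,g]'=w\,(\ell f\,\overline g-f\,\overline{\ell g}).
\end{equation}
We use the same bracket for vectors $(u,v)\in\Cc^{2n}$. An $n$-dimensional subspace on which it vanishes is called {\bf Lagrangian}. A separated self-adjoint boundary condition at a regular point requires $(u_y,v_y)$ to lie in such a subspace. The Dirichlet condition is $u_y=0$.

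An endpoint is of {\bf lim-$d$ type} if, for one and hence every non-real $\lam$, the solutions of $\ell y=\lam y$ which are square integrable there form a space of dimension $d$. One has $n\le d\le 2n$, with $d=2n$ at a regular endpoint. Separated self-adjoint conditions at a lim-$d$ endpoint $b$ consist of $d-n$ linearly independent conditions $[y,\psi_k](b)=0$, where the $\psi_k$ lie in the maximal domain and $[\psi_k,\psi_l](b)=0$.

Throughout, $L$ is a self-adjoint realisation of $\ell$ with separated conditions, $\Sp(L)$ is its spectrum, and $R(\lam)=(L-\lam)^{-1}$. A {\bf gap} is a component, bounded or not, of the complement in $\Rr$ of the essential spectrum. Let $\mathcal A(\lam)$ be the space of solutions of $\ell y=\lam y$ which are square integrable at $a$ and satisfy the boundary conditions there. Define $\mathcal B(\lam)$ in the same way at $b$. The following facts are standard; see \cite{N,W}.

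\begin{Lemma}\label{lem:std}\hfill
\begin{description}
\item[(1)] Let $L^-$ and $L^+$ be the operators on $(a,c)$ and $(c,b)$ obtained from $L$ by imposing Dirichlet conditions at $c$. The resolvents of $L$ and $L^-\oplus L^+$ differ by an operator of finite rank.
\item[(2)] Let $\lam\in\Rr\setminus\Sp(L)$. Then $\mathcal A(\lam)$ and $\mathcal B(\lam)$ are complementary Lagrangian subspaces of the solution space. For each basis $(\phi_k)$ of $\mathcal A(\lam)$ there is a basis $(\psi_k)$ of $\mathcal B(\lam)$ such that the Hermitian kernel of $R(\lam)$ equals $\sum_k\psi_k(x)\overline{\phi_k(t)}$ for $t<x$.
\item[(3)] Let $a$ be regular and $b$ lim-$d$. For $\lam\notin\Sp(L)$, the square integrable solutions form a space of dimension $d$. If $d=2n$, the spectrum is discrete.
\item[(4)] Let $a$ be regular, with Dirichlet conditions. For non-real $\lam$ define the Titchmarsh-Weyl matrix by $v_y(a)=M(\lam)u_y(a)$, $y\in\mathcal B(\lam)$. If $M$ extends analytically to a neighbourhood of a real point, that point is not in $\Sp(L)$.
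\end{description}
\end{Lemma}

\section{Operator convergence and spectral exactness}

\subsection{Interval truncation}

Let $a_j\to a$ and $b_j\to b$, where, as in \cite{BGM}, a regular endpoint is not moved. Let $P_j$ be multiplication by the characteristic function of $(a_j,b_j)$. We identify $L^2(a_j,b_j;w)$ with the range of $P_j$.

\begin{Definition}
A {\bf regular approximation} to $L$ is a sequence of self-adjoint realisations $L_j$ of $\ell$ on $[a_j,b_j]$, with separated or coupled boundary conditions, such that $(L_j-i)^{-1}P_j\to R(i)$ strongly. It is {\bf exact in the gap $G$} if the following holds for every compact interval $I\subset G$ with endpoints outside $\Sp(L)$: for all large $j$, the operators $L_j$ and $L$ have the same number of eigenvalues in $I$, counted with multiplicity.
\end{Definition}

Fix $\lam_1\in\Rr\setminus\Sp(L)$. Following Stolz and Weidmann, we define the {\bf $\lam_1$-truncation} $L_j$ by the self-adjoint conditions
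\[
 [y,\phi](a_j)=0\quad(\phi\in\mathcal A(\lam_1)),\qquad
 [y,\psi](b_j)=0\quad(\psi\in\mathcal B(\lam_1)).
\]

\begin{Lemma}\label{lem:comp}
For the $\lam_1$-truncations, $(L_j-\lam_1)^{-1}P_j=P_jR(\lam_1)P_j$. Moreover $\chi(L_j)P_j\to\chi(L)$ strongly for every continuous $\chi$ vanishing at infinity. In particular they form a regular approximation, and each point of $\Sp(L)$ is a limit of eigenvalues of the $L_j$.
\end{Lemma}

\begin{pf}
If $f=P_jf$, then $R(\lam_1)f$ agrees with an element of $\mathcal A(\lam_1)$ to the left of $a_j$, and with an element of $\mathcal B(\lam_1)$ to the right of $b_j$. Its restriction therefore lies in the domain of $L_j$. Thus the self-adjoint operator $L_j-\lam_1$ is onto, and its inverse is as stated. Now apply the continuous function $t\mapsto\chi(\lam_1+1/t)$, with value $0$ at $0$, to the bounded and strongly convergent sequence $P_jR(\lam_1)P_j$.
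\end{pf}

\subsection{Functional analysis}

We detect spurious eigenvalues by means of weakly null sequences, as is done for Galerkin methods in \cite{BBL}.

\begin{Definition}
Let $\lam\in\Rr\setminus\Sp(L)$ and $\mu\in\Rr$. The sequence $(P_j)$ is {\bf $(\lam,\mu)$-stable} for $L$ if every weakly null sequence $y_j=P_jy_j$ with
\[ P_j\bigl(I-(\mu-\lam)R(\lam)\bigr)y_j\to0 \]
tends to zero in norm.
\end{Definition}

Stability passes to subsequences, since missing terms $y_j$ can be set equal to zero. From now on we write $R_i=R(\lam_i)$.

\begin{Lemma}\label{lem:exact}
If $(P_j)$ is $(\lam_1,\mu)$-stable for every $\mu$ in a gap $G$, then the $\lam_1$-truncations are exact in $G$.
\end{Lemma}

\begin{pf}
Let $I\subset G$ be a compact interval with endpoints outside $\Sp(L)$, containing $N$ eigenvalues of $L$. Take $\chi$ supported in $I$ and equal to $1$ at these eigenvalues. Lemma \ref{lem:comp} shows that $L_j$ has at least $N$ eigenvalues in $I$ for large $j$.

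Suppose that, along a subsequence, $L_j$ has $N+1$ orthonormal eigenfunctions with eigenvalues in $I$. Let $y_j$ be one of them, with eigenvalue $\mu_j$, so that $y_j=(\mu_j-\lam_1)P_jR_1y_j$. After passing to a further subsequence, $\mu_j\to\mu\in I$ and $y_j\to y$ weakly. Then $y=(\mu-\lam_1)R_1y$, that is, $Ly=\mu y$. Stability applied to $y_j-P_jy$ gives $y_j\to y$ in norm. Doing this for each of the $N+1$ eigenfunctions produces $N+1$ orthonormal eigenfunctions of $L$ with eigenvalues in $I$, which is impossible.
\end{pf}

\begin{Lemma}\label{lem:stable}
Let $\lam_1,\lam_2\in\Rr\setminus\Sp(L)$. The sequence $(P_j)$ is $(\lam_1,\mu)$-stable in each of the following cases:
\begin{description}
\item[(1)] $\mu$ lies in the same gap as $\lam_1$;
\item[(2)] $\mu$ lies in the same gap as $\lam_2$, and $\|P_jR_2(I-P_j)R_1P_j\|\to0$.
\end{description}
\end{Lemma}

\begin{pf}
Put $X_i=I-(\mu-\lam_i)R_i=(L-\mu)R_i$. Let $y_j=P_jy_j$ be weakly null, with $P_jX_1y_j\to0$.

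(1) Outside a compact subinterval of the gap, $(t-\mu)/(t-\lam_1)$ is bounded below by some $\kappa>0$. Hence $X_1\ge\kappa$ up to an operator of finite rank, and
$o(1)=\langle X_1y_j,y_j\rangle\ge\kappa\|y_j\|^2-o(1)$.

(2) Put $\delta=\lam_2-\lam_1$. Then $X_2=(I+\delta R_2)X_1$, so
\[
 P_jX_2y_j=P_j(I+\delta R_2)P_jX_1y_j-\delta(\mu-\lam_1)P_jR_2(I-P_j)R_1y_j\to0 .
\]
Now apply (1) with $\lam_2$ in place of $\lam_1$.
\end{pf}

Lemmas \ref{lem:exact} and \ref{lem:stable}(1) recover the one-gap theorem of \cite{SW2}, for any endpoint types and any truncation points.

\section{The lim-$(2n-1)$ case}

\subsection{One singular endpoint}

The next lemma supplies truncation points for which Lemma \ref{lem:stable}(2) applies. Let $P_x$ be the projection onto $L^2(a,x;w)$, and let $Q_x=I-P_x$.

\begin{Lemma}\label{lem:points}
Let $a$ be regular and $b$ lim-$(2n-1)$. Let $\lam_1,\lam_2\in\Rr\setminus\Sp(L)$ lie in different gaps. Then
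\[ \liminf_{x\to b}\|P_xR_2Q_xR_1P_x\|=0 . \]
\end{Lemma}

\begin{pf}
By Lemma \ref{lem:std}(2) and (3), the square integrable elements of $\mathcal A(\lam_2)$ form a space of dimension $n-1$. Choose the basis of $\mathcal A(\lam_2)$ so that $\phi_2,\dots,\phi_n\in L^2(a,b;w)$. In the formula
\[ Q_xR_2P_x=\sum_{k=1}^n\langle\,\cdot\,,P_x\phi_k\rangle\,Q_x\psi_k \]
the terms with $k\ge2$ tend to zero in norm as $x\to b$. Let $E_x$ be the orthogonal projection onto the span of $Q_x\psi_1\neq0$, and let $\Pi_x=P_x+E_x$. Then
\[ \eps_x:=\|(I-\Pi_x)R_2P_x\|\to0\qquad(x\to b). \]

With $\delta=\lam_2-\lam_1$, put
\[ U=I-\delta R_1,\qquad U_x=I-\delta\,\Pi_xR_1\Pi_x , \]
and note that $U^{-1}=I+\delta R_2$. The operator $P_xR_1$ is compact, because $P_xR_1P_x$ has a bounded kernel and $P_xR_1Q_x$ has finite rank. It is norm continuous in $x$, because $P_xR_1=P_xP_{x'}R_1$ for $x<x'$ and $P_x$ is strongly continuous. The rank one projection $E_x$ is also norm continuous. So $U_x-I$ is a norm continuous family of compact self-adjoint operators. The number of negative eigenvalues of $U_x$ is therefore finite, and it is constant on any interval on which $U_x$ is injective.

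On the other hand, $U=(L-\lam_2)R_1$ is negative on the spectral subspace of $L$ between $\lam_1$ and $\lam_2$, which has infinite dimension. Since $U_x\to U$ strongly, the number of negative eigenvalues of $U_x$ tends to infinity. Hence there is a sequence of points $x\to b$ at which $U_xy=0$ for some unit vector $y=y_x$.

At such a point $y=\Pi_xy$ and $\Pi_xUy=0$. Therefore
\[ P_xy=P_xU^{-1}(I-\Pi_x)Uy=\delta\,P_xR_2(I-\Pi_x)Uy=O(\eps_x), \]
and so $\|E_xy\|\to1$. Next,
\[ 0=P_xUy=P_xUP_xy-\delta\,P_xR_1E_xy \]
gives $P_xR_1E_xy=O(\eps_x)$. Since $E_x$ has rank one, it follows that $\|P_xR_1E_x\|=O(\eps_x)$. Along our sequence we thus have
\[ P_xR_1Q_xR_2P_x=P_xR_1E_xR_2P_x+P_xR_1(I-\Pi_x)R_2P_x=O(\eps_x). \]
Taking adjoints completes the proof.
\end{pf}

\subsection{Two singular endpoints}

We can now prove the two-gap theorem. Regular endpoints are of lim-$2n$ type, so they are included.

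\begin{Theorem}\label{thm:two}
Suppose that each endpoint is of lim-$(2n-1)$ or lim-$2n$ type. For any two gaps $G_1,G_2$ of $L$ there is a regular approximation, with separated boundary conditions, which is exact in both $G_1$ and $G_2$.
\end{Theorem}

\begin{pf}
Form $L^\pm$ as in Lemma \ref{lem:std}(1). Each $G_i$ lies in a gap of $L^+$ and in a gap of $L^-$. Choose $\lam_i\in G_i$ outside the spectra of $L$, $L^+$ and $L^-$.

If $G_1$ and $G_2$ lie in the same gap of $L^+$, choose $(b_j)$ arbitrarily. Otherwise $b$ is lim-$(2n-1)$, and we choose $(b_j)$ by applying Lemma \ref{lem:points} to $L^+$. In either case Lemma \ref{lem:stable} shows that the projections onto $L^2(c,b_j;w)$ are $(\lam_1,\mu)$-stable for $L^+$, for all $\mu\in G_1\cup G_2$. Choose $(a_j)$ in the same way for $L^-$.

An operator of finite rank maps weakly null sequences to null sequences. By Lemma \ref{lem:std}(1), $(P_j)$ is therefore $(\lam_1,\mu)$-stable for $L$, for all $\mu\in G_1\cup G_2$. By Lemma \ref{lem:exact} the $\lam_1$-truncations are exact in both gaps.
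\end{pf}

\begin{Corollary}
Suppose in addition that $L$ is bounded below, and let $G$ be any gap. There is a regular approximation which is exact in $G$ and has the following property. For every $k$ such that $L$ has a $k$th eigenvalue below its essential spectrum, the $k$th eigenvalue of $L_j$ converges to it.
\end{Corollary}

\begin{pf}
In the preceding proof let $G_1$ be the lowest gap, $G_2=G$ and $\lam_1<\inf\Sp(L)$. Then $P_jR_1P_j\ge0$, so $L_j$ has no eigenvalues below $\lam_1$. The claim follows from exactness in $G_1$.
\end{pf}

For $n=2$ this removes the eigenvalue inequalities assumed in \cite{BGM} for one lim-3 endpoint and in the lim-3, lim-3 and lim-3, lim-4 cases. A single sequence deals with all eigenvalues below the essential spectrum and with one further gap.

\section{Periodic difference equations}

Our examples are built from the recurrence
\begin{equation}\label{eq:rec}
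 y_{k+1}+y_{k-1}=m_k(\lam-\gamma_k)y_k,\qquad m_k>0,\quad\gamma_k\in\Rr ,
\end{equation}
which we write as a Stieltjes string. Consider two kinds of {\bf step} acting on $(u,v)\in\Cc^2$:
\[
 \mbox{spring: }\ u\mapsto u+tv,\qquad
 \mbox{$k$th mass: }\ v\mapsto v-t\bigl(m_k(\lam-\gamma_k)+2\bigr)u .
\]
Here $0\le t\le1$, and the step is complete when $t=1$. A {\bf chain} consists of the masses in their natural order, each preceded by a spring. If $y$ solves (\ref{eq:rec}) and $u_k=(-1)^ky_k$, the corresponding state after the $k$th mass is $(u_k,u_{k+1}-u_k)$.

A {\bf cut} is a step together with a value of $t$. At a cut we describe the line spanned by the state by $f=-v/u$. For a cut in the $k$th mass, $f=F+2t-1$, where
\begin{equation}\label{eq:F}
 F=tm_k(\lam-\gamma_k)-\frac{y_{k-1}}{y_k}
  =\frac{y_{k+1}}{y_k}-(1-t)m_k(\lam-\gamma_k).
\end{equation}

For a periodic chain, call a real $\lam$ {\bf hyperbolic} if the trace of the period matrix exceeds $2$ in modulus. These are the real points outside the spectrum of (\ref{eq:rec}) on the integers. In a complex neighbourhood of such a point there is a {\bf growing} Floquet solution, with multiplier $|\rho|>1$, and a {\bf decaying} one, with multiplier $1/\rho$. Both can be chosen analytic in $\lam$.

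For a periodic chain we always define $f(\lam)$ by the growing solution, which tends to zero as $k\to-\infty$. For a finite chain we start from the state $(0,1)$, so that $y_0=0$, and we consider only the final cut. Springs preserve $\im(u\overline v)$, while the $k$th mass adds $tm_k|u|^2\im\lam$ to it. In both situations, therefore,
\begin{equation}\label{eq:herg}
 \im(u\overline v)/\im\lam>0\qquad(\im\lam\ne0).
\end{equation}
So $\im f$ has the sign of $\im\lam$. On real intervals it follows that $f=\tan\theta$, with $\theta$ continuous and increasing.

\begin{Definition}
Let $K$ be a union of disjoint compact intervals $K_1,\dots,K_s$. A cut is {\bf covering} if $f(K)=\Rr\cup\{\infty\}$. It is {\bf overlapping} if $f(K_1),\dots,f(K_s)$ have a common point.
\end{Definition}

Springs do not depend on $\lam$, so these properties need only be checked for cuts in masses. There we may use $F$ in place of $f$.

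\subsection{A chain with two intervals}

\begin{Lemma}\label{lem:I}
Consider the chain of period three with $(m_1,m_2,m_3)=(4,1,\frac14)$ and $\gamma_k=0$. Let $K_2=[\frac12,2]$ and $K_1=-K_2$.
\begin{description}
\item[(1)] Every $\lam\in K$ is hyperbolic, and the decaying solution has $y_0\ne0$.
\item[(2)] Every cut is overlapping, and the cut at the end of the third mass is covering.
\end{description}
\end{Lemma}

\begin{pf}
The substitution $\lam\to-\lam$, $y_k\to(-1)^ky_k$ shows that $F$ is odd, and allows us to work on $K_2$. The trace of the period matrix of (\ref{eq:rec}) is $\lam^3-\frac{21}4\lam$. It is convex on $K_2$ and equals $-\frac52$ at both ends, so $K_2$ is hyperbolic.

A Floquet solution with $y_k=0$ exists precisely when $\lam^2m_{k+1}m_{k+2}=1$, and its multiplier is $-\lam m_{k+1}$. For $\lam>0$ and $k\equiv0,1,2\pmod 3$ this gives, respectively,
\[ (\lam,\mbox{multiplier})=(\tfrac12,-2),\quad(2,-2),\quad(1,-\tfrac14). \]
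This proves (1). It also shows that $F$ has a pole in $K_2$ for cuts in the first and third masses, and none for cuts in the second. In the second mass (\ref{eq:F}) gives $F(\frac12)=(t-1)/2\le0$ and $F(2)=2t\ge0$, so $F$ has a zero in $K_2$. Since $F$ is odd, every cut is overlapping.

At the end of the third mass, $F=y_4/y_3$ increases from $-\infty$ to $0$ on $K_2$. Since $F$ is odd, this cut is covering.
\end{pf}

\subsection{A chain with three intervals}

\begin{Lemma}\label{lem:II}
Let $h=200$. Consider the chain of period $2h$ with $m_k=1$ and
\[ \gamma_{-1}=10,\quad\gamma_0=20,\quad\gamma_1=\dots=\gamma_{h-2}=30,\qquad\gamma_{k+h}=-\gamma_k . \]
There are $\nu_1\in(5,12)$ and $\nu_2\in(18,25)$ such that the following hold for $K_1=[-25,-\nu_2]$, $K_2=[-\nu_1,\nu_1]$, $K_3=[\nu_2,25]$.
\begin{description}
\item[(1)] Every $\lam\in K$ is hyperbolic, and the decaying solution has $y_0\ne0$.
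\item[(2)] Every cut is covering.
\end{description}
\end{Lemma}

\begin{pf}
The recurrence has the symmetry $\lam\to-\lam$, $y_k\to(-1)^ky_{k+h}$. Its Jacobi matrix differs from $\mathrm{diag}(\gamma_k)$ by an operator of norm $2$. So its spectrum lies within distance $2$ of $\{\pm10,\pm20,\pm30\}$, and meets both $[8,12]$ and $[18,22]$. Let $\mu_1$ be the least spectral point in $[8,12]$ and $\mu_2$ the greatest in $[18,22]$. We shall take $\nu_1<\mu_1$ and $\nu_2>\mu_2$, so that $K$ is hyperbolic.

We shall repeatedly use the implication
\begin{equation}\label{eq:grow}
 |y_l|\ge|y_{l-1}|\ \Longrightarrow\ |y_{l+1}|\ge(|\lam-\gamma_l|-1)\,|y_l| ,
\end{equation}
and its mirror image. We claim that, if $5\le\lam\le25$, a Floquet solution whose multiplier has modulus at most $1$ satisfies
\begin{equation}\label{eq:decay}
 |y_{k+1}|<|y_k|\qquad(0\le k\le h+2).
\end{equation}
Thus it decreases for more than half a period.

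Suppose that (\ref{eq:decay}) fails, and put $\omega_l=\max(|y_l|,|y_{l+1}|)$. Since $|\lam-\gamma_l|\ge5$ for $1\le l\le2h-2$, induction with (\ref{eq:grow}) shows that $|y_l|$ is nondecreasing from the point of failure up to $l=2h-1$. For $h+3\le l\le 2h-2$ we have $\gamma_l=-30$, and hence $\omega_l\ge34\,\omega_{l-1}$. For every $l$ we also have $\omega_{l-1}\le(|\lam-\gamma_l|+1)\omega_l$. This factor is at most $26$ for $1\le l\le h-2$, and at most $56$ for the six remaining indices in $\{1,\dots,2h\}$. Therefore
\[ \omega_{2h}/\omega_0\ge34^{196}\,26^{-198}\,56^{-6}>1 , \]
a contradiction.

(1) For $\lam\in K\cap[5,25]$, (\ref{eq:decay}) gives $y_0\ne0$ and $y_h\neq0$. By the symmetry, the latter fact settles the case of $-\lam$. For $|\lam|\le5$, a solution with $y_0=0$ cannot decay, by (\ref{eq:grow}).

(2) By the symmetry it suffices to treat cuts in the $k$th mass with $2\le k\le h+1$. Then $\gamma_{k-1},\gamma_k,\gamma_{k+1}$ are all at distance at least $5$ from $[5,25]$.

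First let $\lam\in\{5,25\}$, so that $|\lam-\gamma_l|\ge5$ for all $l$. By the mirror image of (\ref{eq:grow}), the growing solution satisfies $|y_{l-1}|<|y_l|$ for all $l$. We have
\[ F=t(\lam-\gamma_k)-\frac1{\lam-\gamma_{k-1}-y_{k-2}/y_{k-1}} . \]
The denominators at $5$ and $25$ have the same sign and modulus at least $4$, and the second is the larger. Hence $F(5)<F(25)$.

Next take sequences $\lam\nearrow\mu_1$ and $\lam\searrow\mu_2$ along which the normalised real growing solutions converge. The limits are Floquet solutions with multiplier $\pm1$, so they satisfy (\ref{eq:decay}). Use them to define $F(\mu_1)$ and $F(\mu_2)$. At these two points,
\[ F=-(1-t)(\lam-\gamma_k)+\frac1{\lam-\gamma_{k+1}-y_{k+2}/y_{k+1}} . \]
The denominators again have the same sign and modulus at least $4$. The second is the larger, because $\mu_2-\mu_1\ge6$. Hence $F(\mu_2)<F(\mu_1)$.

Finally, for $\lam\in\{5,25\}$ and $\mu\in\{\mu_1,\mu_2\}$, the difference $F(\lam)-F(\mu)$ is within $\frac12$ of $t\lam+(1-t)\mu-\gamma_k$. These four differences therefore have the same sign. Consequently
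\[ F(5),\quad F(25),\quad F(\mu_2),\quad F(\mu_1) \]
are distinct, and occur in this cyclic order on the circle $\Rr\cup\{\infty\}$. By compactness in $t$, this remains true for all our cuts when $\mu_1,\mu_2$ are replaced by sufficiently late terms $\nu_1,\nu_2$ of the two sequences. Now $F([5,\nu_1])$ contains the positively oriented arc from $F(5)$ to $F(\nu_1)$, and $F([\nu_2,25])$ contains the arc from $F(\nu_2)$ to $F(25)$. These two arcs cover the circle.
\end{pf}

\begin{Lemma}\label{lem:fin}
For each of the sets $K$ in Lemmas \ref{lem:I} and \ref{lem:II}, there is a finite chain whose final cut is overlapping and whose final state has $u\ne0$ for all $\lam\in K$.
\end{Lemma}

\begin{pf}
Take $\gamma_k=0$, and normalise so that $y_0=0$, $y_1=1$. In the first case use two masses equal to $1$. Then $y_2=\lam$ has no zero in $K$, while $y_3=\lam^2-1$ has a zero in each $K_i$. In the second case use three masses equal to $m=\sqrt2/25$. The zeros of $y_3=m^2\lam^2-1$ have modulus between $12$ and $18$, so they are outside $K$. The polynomial $y_4=m\lam(m^2\lam^2-2)$ vanishes at $-25$, $0$ and $25$.
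\end{pf}

\section{Unavoidable spurious eigenvalues}

\subsection{Several chains in one differential equation}

We regard $\Cc^{2n}$ as the sum of $n$ {\bf channels}, with coordinates $(u_\nu,v_\nu)$. A boundary condition may couple the channels. The first lemma shows that such coupling cannot avoid an eigenvalue.

\begin{Lemma}\label{lem:cover}
In each channel let a line be given by $f_\nu(\lam)=\tan\theta_\nu(\lam)$, with $\theta_\nu$ continuous and increasing on each $K_i$. Suppose that one $f_\nu$ is covering and that all the others are overlapping. Then every Lagrangian subspace $\Lambda$ meets the direct sum of these lines nontrivially for some $\lam\in K$.
\end{Lemma}

\begin{pf}
Write $\Lambda=\{u+iv=V(u-iv)\}$, with $V$ unitary. Call $\theta\in\Rr^n$ a crossing if $\Lambda$ meets the sum of the lines $-v_\nu/u_\nu=\tan\theta_\nu$ nontrivially. This means that $V\,\mathrm{diag}(e^{2i\theta_\nu})$ has the eigenvalue $1$. Let $\Sigma(\theta)$ be the sum of the arguments, taken in $[0,2\pi)$, of the eigenvalues of this matrix. Put $\kappa(\theta)=2\sum\theta_\nu-\Sigma(\theta)$.

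Taking determinants shows that $\kappa$ is locally constant away from crossings. Along a segment on which every $\theta_\nu$ is nondecreasing, first order perturbation theory shows that the eigenvalues have nondecreasing continuous arguments. So $\kappa$ is nondecreasing on such a segment, and it jumps by $2\pi$ whenever an eigenvalue arrives at $1$.

Let $f_1$ be covering. For $\nu\ge2$, fix $\tan\theta_\nu$ at a value common to all the sets $f_\nu(K_i)$. Increasing $\theta_1$ by $\pi$ increases $\kappa$ by $2\pi$, so some $\theta_1$ gives a crossing. The value $\tan\theta_1$ is attained by $f_1$ on some $K_i=[\lam',\lam'']$. Thus there is a crossing
$\theta^*=(\theta_1(\mu_1),\dots,\theta_n(\mu_n))$ with all $\mu_\nu\in K_i$. If $\theta(\lam)=(\theta_\nu(\lam))$ were never a crossing for $\lam\in K_i$, we should have
\[ \kappa(\theta(\lam'))<\kappa(\theta^*)\le\kappa(\theta(\lam''))=\kappa(\theta(\lam')), \]
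which is absurd.
\end{pf}

A step acting in one channel has a $2n\times 2n$ matrix $I+tN(\lam)$, with $N^2=0$. Any sequence of steps can be imitated by a scalar equation.

\begin{Lemma}\label{lem:real}
Let $I+tN_l(\lam)$, $l=1,2,\dots$, be steps drawn from a finite list, and let $0<\eps\le1$. There is an expression (\ref{eq:l}) on $[0,\infty)$, with smooth coefficients and with minimal operator bounded below, having the following property. In suitable coordinates $\zeta=(u,v)$ for the Cauchy data, the transfer matrix of $\ell y=\lam y$ from $l-1$ to $x\in[l-1,l]$ is
\[ I+t_l(x)N_l(\lam)+O(\eps e^{-l^2}),\qquad 0\le t_l(x)\le1,\quad t_l(l)=1 . \]
The estimate is uniform in $\eps$, $l$, $x$ and bounded $\lam$. The change of coordinates is independent of $\lam$, and it preserves the Lagrangian form and the Dirichlet condition $u=0$.
\end{Lemma}

\begin{pf}
Let $D=d/dx$, $\tau=D^n+r$ and $\tau^+=(-D)^n+r$, with $r$ real and smooth. Let $\alpha=(\alpha_1,\dots,\alpha_n)^T$ be a real fundamental system for $\tau$, and let $\beta$ be the adjoint fundamental system for $\tau^+$. Each determines the other through the classical relations
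\begin{equation}\label{eq:adj}
 \beta^T\alpha^{(k)}=\delta_{k,n-1},\qquad\alpha^T\beta^{(k)}=(-1)^{n-1}\delta_{k,n-1}\qquad(0\le k<n).
\end{equation}
We shall take
\[ \ell y=w^{-1}\tau^+(p\,\tau y)+\gamma y , \]
with $p,w$ smooth and positive, and $\gamma$ smooth, real and bounded. This expression is real and formally symmetric, so it has the form (\ref{eq:l}) with $p_n=p$. Its minimal operator is bounded below by $\inf\gamma$.

Put $z=p\,\tau y$, and define $u,v$ by $y^{(k)}=u^T\alpha^{(k)}$ and $z^{(k)}=v^T\beta^{(k)}$ for $0\le k<n$. Variation of parameters gives $u'=\beta\,\tau y$ and $v'=-\alpha\,\tau^+z$. Hence the form $u_f^T\overline{v_g}-v_f^T\overline{u_g}$ in these coordinates satisfies (\ref{eq:green}). It therefore equals $[f,g]$, as one sees by cutting off $f$ away from the point in question. The equation $\ell y=\lam y$ becomes
\begin{equation}\label{eq:sys}
 u'=p^{-1}\beta\beta^Tv,\qquad v'=-(\lam-\gamma)w\,\alpha\alpha^Tu .
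\end{equation}

Suppose that step $l$ acts in channel $\nu$, and let ${\bf e}_\nu$ be the standard unit vector. We choose $r$ so that, at $x=l-\frac12$, we have $\beta=\pm{\bf e}_\nu$ if the step is a spring and $\alpha=\pm{\bf e}_\nu$ if it is a mass. By (\ref{eq:adj}), it suffices that $\alpha_\nu$, respectively $\beta_\nu$, should have Cauchy data $(0,\dots,0,\pm1)$ there.

This is arranged successively on $[0,\frac12],[\frac12,\frac32],\dots$. On each interval the function concerned has known nonzero data at the left end. Choose a smooth real function $g$ with the required data at both ends, equal to a polynomial of degree less than $n$ near each end, and without interior zeros. The free sign makes this possible. Set $r=-g^{(n)}/g$ for a spring and $r=-(-1)^ng^{(n)}/g$ for a mass. Then $r$ vanishes near the ends of the interval, so the pieces join smoothly.

Finally let $\varphi_l\ge0$ be a smooth function of integral $1$, supported near $l-\frac12$. Take for $1/p$ the sum of the $\varphi_l$ over the springs. Take for $w$ the sum of the $m_k\varphi_l$ over the masses, and let $\gamma=\gamma_k-2/m_k$ on the corresponding supports. Then add a smooth positive function to both $1/p$ and $w$. If the supports are narrow enough and the added function is small enough, the coefficient matrix of (\ref{eq:sys}) differs from $\varphi_lN_l$ by at most $(1+|\lam|)\eps e^{-l^2}$ in $L^1(l-1,l)$. Gronwall's inequality gives the result, with $t_l(x)=\int_{l-1}^x\varphi_l$.
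\end{pf}

\subsection{The lim-$d$ case, $n\le d\le 2n-1$}

\begin{Theorem}\label{thm:ex}
Let $n\le d\le2n-1$. Put $s=3$ if $d=2n-1$, and $s=2$ otherwise. There is an operator $L$ of order $2n$ on $[0,\infty)$ with the following properties.
\begin{description}
\item[(1)] $L$ has smooth coefficients and Dirichlet conditions at $0$, is lim-$d$ at $\infty$, and is bounded below.
\item[(2)] There are compact intervals $I_1,\dots,I_s$, disjoint from $\Sp(L)$, and a number $X$, such that for every $x\ge X$ and every self-adjoint boundary condition at $x$, the truncation of $L$ to $[0,x]$ has an eigenvalue in $I_1\cup\dots\cup I_s$.
\end{description}
\end{Theorem}

\begin{pf}
Let $q=2n-d$. Take the periodic chain and the set $K$ from Lemma \ref{lem:II} if $q=1$, and from Lemma \ref{lem:I} if $q\ge2$. We arrange steps in blocks.
\begin{itemize}
\item Block $0$ runs the finite chain of Lemma \ref{lem:fin} once in each of the channels $q+1,\dots,n$. It is empty if $q=n$.
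\item Every later block runs one period of the periodic chain, starting with the spring before the first mass, in channel $1$, then in channel $2$, and so on up to channel $q$.
\end{itemize}
Let $T_0(\lam)$ and $T(\lam)$ be the matrices of these two kinds of block. Let $\ell$ be given by Lemma \ref{lem:real}, with a small $\eps$ to be fixed later. Let $x_k$ be the end of block $k$, and let $Y(x)$ be the transfer matrix from $0$ to $x$.

Let $\Omega$ be a neighbourhood of $K$ consisting of $s$ thin disjoint rectangles. Near $\overline\Omega$ there is an analytic splitting
\[ \Cc^{2n}=E^+\oplus E^-\oplus E^0 , \]
on whose summands $T$ acts as $\rho$, $1/\rho$ and $1$, where $|\rho|>1$. Here $E^+$ and $E^-$ are the sums of the growing and of the decaying lines in the first $q$ channels, and $E^0$ consists of the remaining channels.

Let $Z=\{u=0\}$, $\Gamma=Z\cap E^0$ and $\Gamma'=T_0\Gamma$. Thus $\Gamma'$ is the sum of the final lines of the finite chains. By Lemma \ref{lem:fin} and part (1) of Lemma \ref{lem:I} or \ref{lem:II}, we may shrink $\Omega$ so that on $\overline\Omega$
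\begin{equation}\label{eq:trans}
 E^0=\Gamma\oplus\Gamma',\qquad T_0Z\cap(E^-\oplus\Gamma)=\{0\}.
\end{equation}
All estimates below are uniform on $\overline\Omega$, with constants independent of $\eps$.

\medskip\noindent{\bf (a) Asymptotics.} We argue as in Levinson's method of asymptotic integration. The true transfer matrix across block $k\ge1$ is $T+O(\eps e^{-k^2})$. Hence $A_k=T^{-k}Y(x_k)$ satisfies $A_k=(I+O(\eps C^ke^{-k^2}))A_{k-1}$ for some constant $C$. So $A_k$ converges to an analytic matrix $A(\lam)$, and with a larger $C$,
\begin{equation}\label{eq:asy}
 Y(x_k)=T^kA+O(C^ke^{-k^2}),\qquad A=T_0+O(\eps).
\end{equation}
For small $\eps$ the matrix $A$ is invertible. We label a solution by the vector $\xi=A\zeta(0)=\xi^++\xi^-+\xi^0$.

\medskip\noindent{\bf (b) The operator.} Let $\lam\in\Omega$ be non-real. By (\ref{eq:green}), a solution $y$ is square integrable if and only if $[y,y](x_k)$ is bounded. By (\ref{eq:asy}),
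\[ [y,y](x_k)=|\rho|^{2k}[\xi^+,\xi^+]+O(1), \]
and by (\ref{eq:herg}) we have $[\xi^+,\xi^+]\ne0$ unless $\xi^+=0$. The square integrable solutions are thus those with $\xi^+=0$. So the endpoint $\infty$ is of type lim-$(2n-q)$, that is, lim-$d$.

For two such solutions, possibly with different values of $\lam$, (\ref{eq:asy}) gives $[y,\tilde y](\infty)=[\xi^0,\tilde\xi^0]$. Fix a non-real point of $\Omega$, and let $\psi$ run through the solutions there with label in $\Gamma$. Since $\Gamma$ is Lagrangian in $E^0$, the equations $[y,\psi](\infty)=0$ give $n-q=d-n$ independent self-adjoint conditions. Together with $u(0)=0$ they define $L$. It is bounded below, being a finite-dimensional extension of the minimal operator.

For non-real $\lam\in\Omega$, the initial data of $\mathcal B(\lam)$ form the space $A^{-1}(E^-\oplus\Gamma)$. This space is analytic throughout $\Omega$. By (\ref{eq:trans}) it is complementary to $Z$ when $\eps$ is small. Lemma \ref{lem:std}(4) now shows that $\Omega\cap\Sp(L)=\emptyset$.

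\medskip\noindent{\bf (c) The solutions with $u(0)=0$.} By (\ref{eq:trans}) and (\ref{eq:asy}), $AZ$ is the graph of a bounded analytic map
\[ \Theta:E^+\oplus\Gamma'\to E^-\oplus\Gamma . \]
Its restriction to $\Gamma'$ is $O(\eps)$, because $\Gamma'\subset T_0Z$. Let the columns of $B(\lam)$ be an analytic basis of $E^+\oplus\Gamma'$, and put
\[ B_k=Y(x_k)A^{-1}(I+\Theta)T^{-k}B . \]
The columns of $B_k$ form a basis of $Y(x_k)Z$. Now $T^{-k}$ tends to zero on $E^+$ and is the identity on $\Gamma'$, while $T^k$ is bounded on $E^-\oplus\Gamma$. Therefore, as $k\to\infty$,
\[ B_k=B+T^k\Theta T^{-k}B+o(1)=B+O(\eps)+o(1). \]

\medskip\noindent{\bf (d) The truncated problems.} For $x\in[x_k,x_{k+1}]$, the transfer matrix from $x_k$ to $x$ is $\Phi+O(\eps)$, where $\Phi(\lam)$ is the matrix of a block stopped at some cut. Write the boundary condition at $x$ as $W\zeta(x)=0$, where the $n\times2n$ matrix $W$ has orthonormal rows and a Lagrangian kernel. By (c), the eigenvalues in $\Omega$ of the truncated problem are the zeros of an analytic function of the form
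\begin{equation}\label{eq:char}
 \det(W\Phi B)+O(\eps)+o(1),
\end{equation}
where the errors are uniform in $W$ and $\Phi$.

The columns of $\Phi B$ span a direct sum of lines, one in each channel. If $q=1$, the first channel is at a covering cut. If $q\ge2$, all of the first $q$ channels are at overlapping cuts. At least one of them is at the end of a period, since they run one at a time, and that cut is covering. The remaining channels are overlapping by Lemma \ref{lem:fin}. Lemma \ref{lem:cover} therefore shows that $\det(W\Phi B)$ has a zero in $K$. It has no non-real zeros, because for non-real $\lam$ the form $\im(u^T\overline v)$ is definite on the span of $\Phi B$, by (\ref{eq:herg}).

The functions $\det(W\Phi B)$ form a compact family in the uniform norm, and this family does not depend on $\eps$. Let $\Omega'$ be a smaller neighbourhood of $K$ of the same shape, with closure in $\Omega$. By compactness and Hurwitz's theorem, there is $\eta>0$ such that every analytic function within $\eta$ of a member of the family has a zero in $\Omega'$. Fix $\eps$ so small, and then $X$ so large, that the error in (\ref{eq:char}) is less than $\eta$ for $x\ge X$. The truncated problem then has an eigenvalue in $\Omega'$, which is necessarily real. Take for $I_1,\dots,I_s$ the components of $\overline{\Omega'}\cap\Rr$.
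\end{pf}

\noindent{\bf Remark}.\, The truncation points in Theorem \ref{thm:two} cannot be prescribed in advance. To see this, repeat the construction with $q=1$ and the chain of Lemma \ref{lem:I}, and truncate only at the points $x_k$. The same proof gives a lim-$(2n-1)$ operator for which, at these points, every boundary condition produces a spurious eigenvalue in one of two intervals.

\subsection{Coupled boundary conditions}

It remains to show that nothing is gained by varying the condition at the regular endpoint, or by coupling the two ends.

\begin{Lemma}\label{lem:coupled}
Let $a$ be regular and $b$ singular, and let $(L_j)$ be a regular approximation to $L$. There are self-adjoint realisations $\tilde L_j$ on the same intervals, with separated conditions and with the condition of $L$ at $a$, such that
$\|(L_j-i)^{-1}-(\tilde L_j-i)^{-1}\|\to0$.
\end{Lemma}

\begin{pf}
Choose an $n$-dimensional space $\mathcal F$ of functions in the domain of $L$ which vanish near $b$ and whose data at $a$ span the Lagrangian subspace prescribed there. Let $D_j$ be the minimal domain on $[a,b_j]$. Let $\mathcal N_j^\pm$ be the $2n$-dimensional orthogonal complement of $(\ell\mp i)D_j$ in $L^2(a,b_j;w)$, and let $\pi_j^\pm$ be the projection onto it. The Cayley transform $C_j=I+2i(L_j-i)^{-1}$ restricts to a unitary map $V_j:\mathcal N_j^+\to\mathcal N_j^-$.

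For $f\in\mathcal F$, strong convergence gives $C_j(\ell-i)f\to(\ell+i)f$. Hence
\[ V_j\pi_j^+(\ell-i)f-\pi_j^-(\ell+i)f\to0 . \]
For large $j$, $\ell$ is symmetric on $D_j+\mathcal F$. So both norms $\|\pi_j^\pm(\ell\mp i)f\|$ equal the distance from $f$ to $D_j$ in the graph norm. This is at least the distance from $f$ to the minimal domain on $(a,b)$, which is a norm on $\mathcal F$.

Thus $\pi_j^+(\ell-i)f\mapsto\pi_j^-(\ell+i)f$ is an isometry, and it differs from the restriction of $V_j$ by $o(1)$ in norm. By the Gram-Schmidt process it extends to a unitary map $\tilde V_j:\mathcal N_j^+\to\mathcal N_j^-$ with $\|\tilde V_j-V_j\|\to0$. Let $\tilde L_j$ be the self-adjoint extension associated with $\tilde V_j$ by von Neumann's theory. Its domain contains $\mathcal F$. Every function in its domain therefore satisfies the condition of $L$ at $a$, and its boundary conditions are separated.
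\end{pf}

\begin{Theorem}
Consider the operators $L$ of order $2n$ with one regular endpoint and one lim-$d$ endpoint, where $n\le d\le 2n-1$. Let $N$ be the largest number such that every such $L$ has a regular approximation which is exact in any prescribed $N$ gaps. Then
\[ N=2\quad\mbox{if } d=2n-1,\qquad\qquad N=1\quad\mbox{if } d\le2n-2 . \]
The values are unchanged if $L$ is required to be bounded below and to have smooth coefficients.
\end{Theorem}

\begin{pf}
The lower bounds are Theorem \ref{thm:two} and the one-gap theorem. For the upper bounds, take $L$ from Theorem \ref{thm:ex} and any regular approximation $(L_j)$. For large $j$ the operator $\tilde L_j$ of Lemma \ref{lem:coupled} has an eigenvalue in $I_1\cup\dots\cup I_s$. Since the resolvents are normal and their difference tends to zero, $L_j$ has an eigenvalue within $o(1)$ of this compact set. The set is disjoint from $\Sp(L)$, so $(L_j)$ cannot be exact in all the gaps containing $I_1,\dots,I_s$. Thus $N<s$.
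\end{pf}

\end{document}
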